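\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{{\cal T}}
\newcommand{\B}{{\cal B}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A proof of $d_H=3$ in two-dimensional Lorentzian gravity\\
{\it or}\\
One blob, on either side of the $c=1$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of two-dimensional Lorentzian gravity coupled to eight Ising
models show a thin stalk carrying a blob of Hausdorff dimension three. We
prove that such a phase exists in the full gravity-matter state sum. At
large volume $N$, i) a single blob holds all but a vanishing fraction of the
volume, ii) its time extent is of order $N^{1/3}$ and its spatial size of
order $N^{2/3}$, and iii) all other slices have length $O(\log^2N)$. This
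happens for every number $n\ge1$ of Ising models in a region of anisotropic
couplings that contains the end of the flat-lattice critical line, and for
isotropic couplings at low temperature when $n$ is large.
\end{abstract}

\section{Motivation}

The aim of this work is to determine analytically what matter can do to the
quantum geometry of the simplest non-perturbative Lorentzian path integral.
Without matter, two-dimensional causal dynamical triangulations are exactly
soluble and have Hausdorff dimension $d_H=2$ \cite{AL,DJW}.

With matter, most of what we know comes from simulations. Loll, Ambj\o rn and
Anagnostopoulos \cite{LAA,AAL} found that eight critical Ising models split
space-time into a stalk and an extended region with $d_H=3$. They attributed
this to the tendency of the spins to pinch spatial slices. The same phase was
later seen for scalar fields \cite{AGJZ1}. Since it was not seen for a single
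Ising model, it was conjectured to mark a $c=1$ barrier \cite{AGJZ2}.

There is also an effective description, in which the matter is replaced by a
postulated or fitted action for the lengths of the slices. It produces a
droplet of time extent $N^{1/3}$ \cite{BBW}, and it relates the stalk to an
isolated eigenvalue of an effective transfer matrix \cite{AGJZ3}. This is the
work closest to ours, and the mechanism it suggests is the one we will
establish. For the coupled model itself, rigorous work has given bounds on
the domain of convergence of the state sum and on the magnetization
\cite{HSYZ,NT}. Further results concern spins on a quenched geometry
\cite{KY,BSW}, where there is no back-reaction. To our knowledge, neither the
blob nor its exponent has been derived from the microscopic model.

We will give such a derivation, without assuming an effective action. The
difficulty is that the spins may be critical, so that integrating them out
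need not give anything local. We avoid it by using only positivity
properties, which do not depend on the phase of the spins.

\section{One blob and a stalk}

A triangulation $\T$ has $t$ spatial slices, the $s$-th being a cycle of
$L_s\ge1$ space-like edges. Lengths $1$ and $2$ are allowed, as in \cite{AL}.
Consecutive slices are joined by a strip of $L_s+L_{s+1}$ triangles. The
first and last slices are coned off to two poles, at levels $0$ and $t+1$,
and one vertex of the first slice is marked. The volume is
$|\T|=N=\sum_sL_s$. There are $2N$ triangles and $2N$ time-like edges.

We put spins on all vertices and give the two kinds of edges their own
couplings $J,K>0$,
\begin{equation}
Z_\T=\sum_{\{\sigma_i=\pm1\}}\exp\Big(J\sum_{\langle ij\rangle\ \rm space}
\sigma_i\sigma_j+K\sum_{\langle ij\rangle\ \rm time}\sigma_i\sigma_j\Big).
\end{equation}
For $n$ Ising models at fixed $t$ and $N$, the probability of $\T$ is
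proportional to $Z_\T^n$. The action of \cite{LAA} is the case
$J=K=\beta_I/2$.

Given a threshold $L_*$, call a slice {\em thick} if $L_s>L_*$ and {\em thin}
otherwise. A {\em bubble} is a maximal sequence of consecutive thick slices.
Its height $T$ is the number of these slices, its volume $V$ is the sum of
their lengths, and its width $W$ is their maximal length.

\begin{theorem}
There is an absolute constant $K_0>0$ with the following property. Suppose
that either
\begin{itemize}
\item[(a)] $n\ge1$ and $e^{-16J/7}\le K\le K_0$, or
\item[(b)] $J=K$, $e^{2K}\ge8$ and $n\ge3e^{4K}$.
\end{itemize}
Then there are positive constants $L_*,c,C$ such that, with probability
$1-O(1/N)$, uniformly in $2N^{1/3}\le t\le N/\log^3N$, one bubble satisfies
\begin{equation}
V\ge N-Ct\log^2N,\qquad cN^{1/3}\le T\le CN^{1/3},\qquad
cN^{2/3}\le W\le CN^{2/3},
\end{equation}
and every other bubble has $T\le C\log N$ and $W\le C\log^2N$.
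\end{theorem}

The large bubble is the blob. Each of its vertices is at most $T$ steps from
the thin slice or pole below it, so its diameter lies between $T-1$ and
$2T+L_*$. Hence $V\asymp({\rm diameter})^3$ and $W\asymp T^2$. These are the
scaling relations by which $d_H=3$ was identified in \cite{AAL}, and our
range of $t$ includes the choice $t\propto\sqrt N$ made there.

In terms of $h=e^{-2J}$, region (a) is $h^{8/7}\le K\le K_0$. On the regular
triangular lattice the critical line is
$2\sinh2J\sinh2K+\sinh^22K=1$, or $K\simeq h/2$ for small $K$. Region (a)
contains this part of the line, with a margin on both sides that becomes
arbitrarily large as $h\to0$.

From now on $c$ and $C$ denote positive constants depending only on $n,J,K$,
which may change from line to line. Sections 3 and 4 hold for all values of
$n,J,K$. Conditions (a) and (b) enter only in Section 5.

\section{Reading space-time sideways}

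We use the description of Lorentzian triangulations as heaps
\cite{DGK,DG}, with matrix weights for the spins. A {\em piece} at level $s$
is an edge of slice $s$ together with its two triangles. Cut $\T$ open along
the path that runs from the lower pole to the marked vertex and then always
takes the leftmost upward edge. Read from left to right, the strip between
slices $s$ and $s+1$ is a shuffle of $L_s$ letters $s$ and $L_{s+1}$ letters
$s+1$, ending with $s$.

A {\em heap} $H$ in a window $I$ of $T$ consecutive levels is a word in the
letters $s\in I$, up to exchanges of neighbouring letters that differ by at
least $2$. Equivalently, it is a choice of numbers $L_s\ge0$ and of an
arbitrary shuffle for each pair of adjacent levels. Heaps are multiplied by
concatenation, and $|H|$ is the number of pieces. The triangulations with $T$
slices are exactly the heaps in which every level is occupied and every
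shuffle ends with its lower letter.

The {\em past} of a piece consists of that piece and all those preceding it
in every word that represents the heap. A triangulation is the past of the
last piece of its lowest level. Therefore
\begin{equation}
\mbox{the product $\T H$ determines $\T$ and $H$, given the window and the
volume of $\T$.}\label{unique}
\end{equation}

For $a,b\in\{\pm1\}^n$ put $F(a,b)=e^{Ja\cdot b}$ and
$k(a,b)=e^{Ka\cdot b}$. Let $\sigma=(\sigma_s)$ denote the spins along a cut.
Adding a piece at level $s$ replaces one of them, with weight
\begin{equation}
A_s(\sigma,\sigma')=F(\sigma_s,\sigma'_s)\prod_{r=s\pm1}
\sqrt{k(\sigma_s,\sigma_r)\,k(\sigma'_s,\sigma_r)}\
\prod_{r\ne s}\delta_{\sigma_r\sigma'_r}.
\end{equation}
The matrices $A_s$ have non-negative entries. They are symmetric and positive
definite, because $F$ is, and $A_s$ commutes with $A_r$ if $|s-r|\ge2$. We
write $\|A\|$ for their norm and $\alpha>0$ for their smallest diagonal
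entry.

Let $M_H$ be the product of the $A_s$ along $H$, acting on the spins of the
window and of the two adjacent levels. Let $[M_H]$ be the sum of its entries.
Every time-like edge borders two triangles, so $\Tr M_\T=Z_\T^n$.

The inversion formula of Cartier and Foata \cite{CF} holds for any weights
with these commutation rules. It states that
\begin{equation}
\sum_{H\ {\rm in}\ I}g^{|H|}M_H=D_I(g)^{-1},\qquad
D_I(g)=\sum_{I'}\ \prod_{s\in I'}(-gA_s),\label{inv}
\end{equation}
where $I'$ runs over the subsets of $I$ with no two adjacent elements. With
$D_\emptyset=1$, for $a\le s\le b$ we have
\begin{equation}
D_{[a,b]}=D_{[a,s-1]}D_{[s+1,b]}-gA_sD_{[a,s-2]}D_{[s+2,b]}.\label{rec}
\end{equation}

Let $g_T$ be the radius of convergence of (\ref{inv}) for $T$ levels. The
symmetric matrix $D_I(g)$ is positive definite for $0\le g<g_T$, and by
Pringsheim's theorem it is singular at $g_T$. The $g_T$ decrease to a limit
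$g_c$, which fixes the critical cosmological constant. A strip has at most
$2^{L_s+L_{s+1}}$ shuffles, so
\begin{equation}
g_c\ge\frac1{4\|A\|}.\label{gc}
\end{equation}
The {\em weight} of a triangulation will be $w(\T)=g_c^{|\T|}Z_\T^n$.

Appending the word $T,T-1,\dots,1$ to a heap $H$ in $[1,T]$ gives a
triangulation $\widehat H$. The appended pieces connect any two spin
configurations that agree on levels $0$ and $T+1$, with weight at least
$C^{-T}$. Thus
\begin{equation}
w(\widehat H)\ge C^{-T}g_c^{|H|}[M_H].\label{stair}
\end{equation}

\begin{lemma}\label{crude}
In a window of $T$ levels, and for every $\sigma$,
\[
\sum_\T g_c^{|\T|}M_\T(\sigma,\sigma)\le C,\qquad
\sum_\T w(\T)\le C^T,\qquad \sum_Hg_c^{|H|}[M_H]\le C^T.
\]
\end{lemma}

\begin{proof}
Let $p(g)$ be the first sum with $g<g_c$ in place of $g_c$, and let $x$ be a
piece one level below the window. The heaps $\T_1x\T_2x\cdots\T_jx$ are all
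distinct, as one sees from the pasts of the pieces $x$. Together they
contribute at least $\sum_j(g\alpha p(g))^j$ to a diagonal entry of the
convergent series (\ref{inv}) for the enlarged window. Hence
$p(g)\le1/(g\alpha)$, and we let $g\uparrow g_c$. Summing over $\sigma$ gives
the second bound, and (\ref{stair}) then gives the third.
\end{proof}

\section{The price of a short life}

In pure gravity $g_T=g_c/\cos^2\frac\pi{T+2}$. Confining a volume $V$ to $T$
time steps therefore costs an action of order $V/T^2$. We show that the spins
can change this cost only by a constant factor.

The lower bound on the cost is a form of Gaussian domination \cite{FSS}. The
shift of the field used there is replaced by a M\"obius transformation.

\begin{lemma}\label{lower}
For every $T$ and $1\le s_0\le T$,
\[
\sum_{H\ {\rm in}\ [1,T]}g_c^{|H|}[M_H]\,
\exp\Big(\frac{c|H|}{T^2}+\frac{cL_{s_0}}{T}\Big)\le C^T.
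\]
In particular, $g_T>g_c$.
\end{lemma}

\begin{proof}
Here we transfer in the time direction. A cut-open slice carries a word
$\omega=(\omega^0,\dots,\omega^L)$ over $\{\pm1\}^n$, with $L\ge0$. Put
$y(\omega)=\prod_{i=1}^Lg_cF(\omega^{i-1},\omega^i)$. Let
$\Gamma(\omega,\omega')$ be the sum, over all shuffles, of the product of $k$
over the $L+L'+1$ time-like edges of the strip. Define the symmetric matrix
$Q=y^{1/2}\Gamma y^{1/2}$, and let $e$ be the indicator of the one-letter
words.

The sum $\langle e,Q^{T+1}e\rangle$ agrees term by term with
$\sum_Hg_c^{|H|}[M_H]$, up to a factor between $C^{-T}$ and $C^T$ from the
edges on the cut. It is therefore at most $C^T$. A finitely supported
$f\ge0$ is bounded by a multiple of $Qe$, so
$\limsup_j\|Q^jf\|^{1/j}\le C$. Since $\|Q^jf\|$ is log-convex in $j$, it
follows that $\|Q\|\le C$ on $\ell^2$.

Next we give each strip a continuous length $\ell$. Choose $L$ ordered points
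in $[0,\ell]$, and regard $\omega$ as the step function that takes its
successive values between them. Do the same for $\omega'$. Then
\begin{equation}
\Gamma(\omega,\omega')=\int_0^\infty d\ell\int d({\rm points})\,
\exp\Big(-\int_0^\ell\frac{du}{k(\omega(u),\omega'(u))}\Big).\label{poisson}
\end{equation}
Indeed, for a given interleaving of the points, each of the $L+L'+1$ gaps
integrates to a factor $k$.

Split $\omega$ into maximal constant runs of $m_1+1,\dots,m_R+1$ letters.
Let $\bar\omega$ be the word of their $R$ values, and let $x=g_ce^{nJ}$.
Integrating over the points inside the runs gives
\begin{equation}
Q(\omega,\omega')=\int d\pi_{\bar\omega,\bar\omega'}\
\prod_j\frac{Y_j^{m_j}}{m_j!}\prod_j\frac{(Y'_j)^{m'_j}}{m'_j!}.\label{runs}
\end{equation}
Here $Y_j$ and $Y'_j$ are $\sqrt x$ times the lengths of the runs, and the
positive measure $\pi$ does not depend on $m,m'$.

Now choose $\frac12\ge\rho_0\ge\dots\ge\rho_{T+1}=0$ and deform
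$\langle e,Q^{T+1}e\rangle$ as follows. Multiply the weight of each piece at
level $s$ by $1-\rho_s^2$. For each $s$, insert the factor
$\exp(\rho_s\sqrt x(\ell_s-\ell_{s-1}))$, where $\ell_s$ is the length of the
strip above level $s$ and $\ell_{-1}=0$. Consider one run at level $s$, with
rescaled lengths $Y$ in the strip below and $Y'$ in the strip above. Writing
$\rho=\rho_s$, its contribution is
\begin{equation}
e^{\rho(Y'-Y)}\sum_m(1-\rho^2)^m\frac{(YY')^m}{m!^2}
=\sum_{m,m'}O_{mm'}\frac{Y^m}{m!}\frac{(Y')^{m'}}{m'!},
\end{equation}
which defines the matrix $O$. Expanding the exponentials gives
\[
\sum_{m,m'}O_{mm'}u^mv^{m'}
=\sum_m\frac{(1-\rho^2)^m(uv)^m}{\big((1+\rho u)(1-\rho v)\big)^{m+1}}
=\sum_mu^m\frac{(v-\rho)^m}{(1-\rho v)^{m+1}}.
\]
The functions $\sqrt{1-\rho^2}\,(v-\rho)^m/(1-\rho v)^{m+1}$ are orthonormal
on the unit circle, by the change of variable
$v\mapsto(v-\rho)/(1-\rho v)$. Hence $\|O\|\le(1-\rho^2)^{-1/2}$.

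The $R$ runs of a word are separated by $R-1$ pieces. The deformation at
level $s$ therefore inserts the operator
$O_s=\bigoplus_{\bar\omega}(1-\rho_s^2)^{R-1}O^{\otimes R}$, of norm at most
$2$. At level $0$ it replaces $e$ by the vector $e'$ with components
$\rho_0^m$ on the constant words. The deformed sum is thus
\begin{equation}
\langle e',QO_1Q\cdots O_TQe\rangle\le C^T.\label{deformed}
\end{equation}
To justify these rearrangements, first restrict (\ref{poisson}) to
$\ell\le\Lambda$. This does not increase $\|Q\|$. All sums then converge
absolutely, because $|O_{mm'}|\le2$ and the positions of $R$ runs have volume
at most $\Lambda^{R-1}/(R-1)!$. The deformed sum has positive terms, so we
can let $\Lambda\to\infty$.

On the other hand, the inserted exponentials replace $1/k$ by
$1/k-\sqrt x(\rho_s-\rho_{s+1})$ in the strip above level $s$. For small
$\rho_0$, this multiplies the weight of each of its edges by at least
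$1+c(\rho_s-\rho_{s+1})$, and there are at least $L_s$ such edges. Take
\[
\rho_s=\frac\eta T\Big(\frac{T+1-s}{T+1}+{\bf 1}_{s\le s_0}\Big).
\]
Every piece gains a factor $1+c\eta/T^2$, and those at level $s_0$ gain
$1+c\eta/T$. The loss per piece is a factor no smaller than $1-4\eta^2/T^2$.
For a small constant $\eta$, (\ref{deformed}) gives the claim.
\end{proof}

For the upper bound on the cost we compare the matrix recursion (\ref{rec})
with a scalar one. The last step is the standard IMS localization argument
for Schr\"odinger operators \cite{CFKS}.

\begin{lemma}\label{upper}
For every $T$, $g_T\le g_c/\cos^2\frac{\pi}{T+2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lower} there are arbitrarily large $S$ with $g_S<g_{S-1}$. Fix
one, put $g=g_S$, and choose a real $\psi\ne0$ with $D_{[1,S]}(g)\psi=0$.
Write $u_s=D_{[1,s-1]}(g)$ and $v_s=D_{[s+1,S]}(g)$. These are positive
definite whenever the interval is not all of $[1,S]$. By (\ref{rec}), for
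$1\le s\le S$,
\begin{equation}
u_sv_s\psi=E_s\psi,\qquad E_s=gA_su_{s-1}v_{s+1},
\end{equation}
and $E_s$ is positive definite. Put $p_s=\langle\psi,u_sv_s\psi\rangle>0$ for
$1\le s\le S$, and $p_0=p_{S+1}=0$. Using (\ref{rec}) once more,
\[
q_s:=\langle\psi,u_sv_{s+1}\psi\rangle=p_s+p_{s+1}\qquad(0\le s\le S).
\]

Let $[a,b]\subset[1,S]$ have at most $T$ levels, and let $0<\tau g<g_T$. Then
$u'_s=D_{[a,s-1]}(\tau g)$ is positive definite for $s\le b+1$. Let
${\cal A}_s$ be the algebra generated by $1$ and the $A_r$ with $r<s$. Its
elements commute with $v_s$, $v_{s+1}$ and $A_{s+1}$. For $a-1\le s\le b$ we
construct invertible $R_s\in{\cal A}_s$ with $R_s^{\top}u'_sR_s=u_s$, such
that the positive numbers
\[
m_s=q_s^{-1}\langle R_s\psi,u'_{s+1}v_{s+1}R_s\psi\rangle
\]
satisfy
\begin{equation}
m_{a-1}=1,\qquad (1-m_s)q_s\cdot m_{s-1}q_{s-1}\ge\tau p_s^2
\quad(a\le s\le b).\label{riccati}
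\end{equation}

We start with $R_{a-1}=u_{a-1}^{1/2}$. Given $R_{s-1}$, put
\[
\kappa=\big(u_s^{-1}R_{s-1}^{\top}u'_sR_{s-1}\big)^{-1/2}\in{\cal A}_s,
\qquad R_s=R_{s-1}\kappa.
\]
The operator $\kappa$ is self-adjoint and positive for the scalar product
defined by $u_s$, which gives $R_s^{\top}u'_sR_s=u_s$. It is also
self-adjoint and positive for
$(\phi,\phi')=\langle\phi,u_sv_s\phi'\rangle$, and by construction
\[
m_{s-1}q_{s-1}=(\psi,\kappa^{-2}\psi).
\]
Now use $u'_{s+1}=u'_s-\tau gA_su'_{s-1}$, and the fact that $R_{s-1}$
commutes with $A_s$. Together with the Cauchy--Schwarz inequality, this gives
\[
(1-m_s)q_s=\tau\langle\kappa\psi,E_s\kappa\psi\rangle
\ge\tau\frac{\langle\kappa\psi,E_s\psi\rangle^2}{\langle\psi,E_s\psi\rangle}
=\tau\frac{(\psi,\kappa\psi)^2}{p_s}.
\]
Jensen's inequality for the spectral measure of $\kappa$ gives
$(\psi,\kappa\psi)^2(\psi,\kappa^{-2}\psi)\ge(\psi,\psi)^3=p_s^3$. This
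proves (\ref{riccati}).

For any real numbers $\chi_s$, (\ref{riccati}) implies
\[
2\sqrt\tau\,p_s\chi_{s-1}\chi_s\le
m_{s-1}q_{s-1}\chi_{s-1}^2+(1-m_s)q_s\chi_s^2.
\]
Summing over $s\in[a,b]$, we obtain
\[
2\sqrt\tau\sum_{s=1}^Sp_s\chi_{s-1}\chi_s\le
\sum_{s=1}^Sp_s(\chi_{s-1}^2+\chi_s^2)
\]
for every $\chi$ supported on $T+1$ consecutive integers. Take
$\chi_s=\sin\frac{\pi s}{T+2}$ for $1\le s\le T+1$, and add up the
inequalities for all its translates. The result is
$\sqrt\tau\cos\frac\pi{T+2}\le1$. Finally, let $\tau\uparrow g_T/g_S$ and
$S\to\infty$.
\end{proof}

We will need this bound at a prescribed volume. Let $a_i$ be the sum of
$[M_H]$ over the heaps with $i$ pieces in $[1,T]$. A heap with $i+i'$ pieces
is a product of heaps with $i$ and $i'$ pieces. Hence
$a_{i+i'}\le a_ia_{i'}$, and Fekete's lemma gives $a_i\ge g_T^{-i}$. Taking
$T=\lceil j^{1/3}\rceil$ and $i=j-T$, Lemma \ref{upper} and (\ref{stair})
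give
\begin{equation}
\sum_{\T:\ \lceil j^{1/3}\rceil\ {\rm slices},\ |\T|=j}w(\T)\ \ge\
e^{-Cj^{1/3}}\qquad(j\ge1).\label{trial}
\end{equation}

\section{Why the spins prefer a stalk}

Neighbouring thick slices are correlated, and so carry less spin entropy than
thin ones can. To quantify this, let $\gamma$ be the infimum of the
correlation $\langle\sigma_i\sigma_j\rangle$ in a single Ising model, over
all triangulations and all time-like edges $ij$ joining two thick slices. Put
\begin{equation}
\mu=\Big(\frac2{1+\gamma^2}\Big)^n.
\end{equation}
We use the Griffiths inequalities \cite{KS}. For products $\sigma_X$ of spins
in a ferromagnet, they state that $\langle\sigma_X\rangle\ge0$ and
$\langle\sigma_X\sigma_{X'}\rangle\ge
\langle\sigma_X\rangle\langle\sigma_{X'}\rangle$.

\begin{lemma}\label{glue}
The triangulations with $T$ slices, all of them thick, have total weight at
most $C\mu^T$. Next, let $\T_0$ have $T$ slices, placed on $T$ consecutive
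slices of $\T$. Then $\T_0\T$ is a triangulation, and
\[
w(\T_0\T)\ge C^{-T}w(\T_0)w(\T).
\]
If these slices are thick in both $\T_0$ and $\T$, the factor $C^{-T}$ can be
replaced by $c\mu^{-T}$.
\end{lemma}

\begin{proof}
It suffices to estimate one Ising model and take $n$-th powers. Consider the
$T+2$ spins on the cut in and next to the window, and the $T+1$ edges between
them. A product $\sigma_X$ of an even number of these spins is, in a unique
way, a product of edge variables $\sigma_e=\sigma_i\sigma_j$. The probability
that all $T+2$ spins are $+1$ is therefore
\[
2^{-T-2}\sum_X\langle\sigma_X\rangle\ge
2^{-T-2}\prod_e(1+\langle\sigma_e\rangle).
\]
If all slices are thick, this is at least $2^{-T-2}(1+\gamma^2)^{T-1}$. For
$n$ models we get $Z_\T^n\le C\mu^TM_\T(+,+)$, and the first claim follows
from Lemma \ref{crude}.

In $\T_0\T$ every shuffle still ends with its lower letter. Moreover,
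$\Tr(M_{\T_0}M_\T)\ge\sum_\sigma M_{\T_0}(\sigma,\sigma)M_\T(\sigma,\sigma)$.
For one model, the right-hand side is $Z_{\T_0}Z_\T$ times the probability
that independent samples on $\T_0$ and $\T$ agree on the $T+2$ spins. This
probability is
\[
2^{-T-2}\sum_X\langle\sigma_X\rangle_{\T_0}\langle\sigma_X\rangle_\T
\ge2^{-T-2}\prod_e
\big(1+\langle\sigma_e\rangle_{\T_0}\langle\sigma_e\rangle_\T\big),
\]
which proves the other two claims.
\end{proof}

Call a triangulation a {\em stalk} if its first and last slices have length
$1$. The next lemma says that stalks of bounded mean length beat the rate
$\mu$.

\begin{lemma}\label{stalk}
Under condition (a) or (b), one can choose $L_*$, $\nu<\infty$ and
$\lambda>\mu$ such that, for every $T$, the stalks with $T$ slices and volume
at most $\nu T$ have total weight at least $c\lambda^T$.
\end{lemma}

\begin{proof}[Proof in case (a)]
Put $\theta=\max(h,K)$. Then $\theta\le K_0^{7/8}$ is small, and
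$K/\theta\ge\theta^{1/7}$. Take $L_*=m=\lceil1/\theta\rceil$. The correlation
of two spins is their connection probability in the random-cluster measure.
This measure dominates independent percolation with edge probabilities
$\tanh J$ and $\tanh K$ \cite{Gr}.

Consider an edge between two thick slices, together with the next $m-1$
time-like edges of the same strip. All their endpoints lie on two space-like
paths of at most $m$ edges that start at the ends of the given edge. These
ends are connected if both paths and one of the $m$ time-like edges are open.
Since $\tanh J\ge1-2\theta$, there is an absolute constant $c_0>0$ with
\begin{equation}
\gamma\ge(\tanh J)^{2m}\big(1-(1-\tanh K)^m\big)\ge c_0K/\theta
\ge c_0\theta^{1/7}.\label{gamma}
\end{equation}

To bound the weight of a stalk of volume $V$, keep only the spin
configurations that are constant on each slice. This gives
$Z_\T\ge2^Te^{(J-2K)V}$. Since $\|A\|\le(e^{J+2K}(1+h))^n$, (\ref{gc}) yields
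\[
w(\T)\ge2^{nT}\,4^{-V}e^{-5n\theta V}.
\]
There are $\binom{L+L'-1}{L'}$ strips from length $L$ to length $L'$.
Multiplied by $2^{-L-L'}$, this is the transition probability of the critical
branching process with geometric offspring. For a stalk,
$4^{-V}=\frac14\prod_{s<T}2^{-L_s-L_{s+1}}$.

Started from one individual, the process has exactly one individual after $b$
steps with probability $(b+1)^{-2}$. The expected total size of these $b$
generations is $b$. By Markov's inequality, with probability at least
$\frac12(b+1)^{-2}$ it ends with one individual and the total size is at most
$2b(b+1)^2$. Chain such blocks together, and fill the fewer than $b$
remaining steps with slices of length $1$. This gives the required bound with
\[
\nu=2(b+1)^2,\qquad
\lambda=2^n\big(2(b+1)^2\big)^{-1/b}e^{-10n\theta(b+1)^2}.
\]
For $b=\lceil\theta^{-1/3}\rceil$, (\ref{gamma}) implies
\[
\frac1n\log\frac\lambda\mu\ge
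\frac{c_0^2}2\,\theta^{2/7}-C_0\,\theta^{1/3}\log\frac1\theta,
\]
with an absolute constant $C_0$. This is positive if $K_0$ is small enough,
independently of $n$.
\end{proof}

\begin{proof}[Proof in case (b)]
Take $L_*=1$ and put $\xi=e^{-2K}\le\frac18$. The edges with opposite spins
form disjoint cycles in the trivalent dual graph. A dual cycle through an
edge between two thick slices has length at least $4$. Indeed, either it goes
all the way round the strip, or it crosses some slice twice. In the second
case it cannot cross two space-like edges in succession.

There are at most $2^{i-1}$ cycles of length $i$ through a given edge.
Flipping the spins on one side shows that each occurs with probability at
most $\xi^i$. Hence
\[
1-\gamma\le2\sum_{i\ge4}2^{i-1}\xi^i\le\xi^2/3,\qquad
\mu\le\gamma^{-n}\le(1-\xi^2/3)^{-n}.
\]

The stalk with all $L_s=1$ has one loop per slice and two edges per strip, so
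$Z_\T\ge c\,(e^{3K}(1+\xi^2))^T$. For one Ising model, the block of $A_s$
with largest norm is the one with equal neighbouring spins,
\[
e^{3K}\begin{pmatrix}1&\xi^2\\ \xi^2&\xi^2\end{pmatrix}.
\]
Its norm is at most $e^{3K}(1+\xi^4/(1-\xi^2))\le e^{3K}(1+\xi^2/63)$. By
(\ref{gc}) we can take $\nu=1$ and a rate $\lambda$ with
\[
\frac\lambda\mu\ge
\frac14\left(\frac{(1+\xi^2)(1-\xi^2/3)}{1+\xi^2/63}\right)^n
\ge\frac14\,e^{n\xi^2/2}>1,
\]
because $n\xi^2\ge3$.
\end{proof}

\section{Putting the volume in one place}

A bubble of height $T$ and volume $V$ now pays a cost of order $T$ for not
being a stalk, and a cost of order $V/T^2$ for being confined. The two
balance at $T\asymp V^{1/3}$. To turn this into a proof at fixed $N$ and $t$,
we must first be able to change the volume. Let $z(N')$ be the total weight
of the triangulations with $t$ slices and volume $N'$, where $t$ is in the
range of the theorem.

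\begin{lemma}\label{ratio}
Let $\epsilon>0$. For all sufficiently large $N$,
\[
z(N-j)\le e^{Cj^{1/3}}z(N)\quad(0\le j\le N-t),\qquad
z(N+j)\le e^{\epsilon j}z(N)\quad(0\le j\le N).
\]
\end{lemma}

\begin{proof}
Multiply each triangulation from the left by those counted in (\ref{trial}),
placed on the lowest levels. This is possible for $j\le2N$, since then
$\lceil j^{1/3}\rceil\le t$. By (\ref{unique}) and Lemma \ref{glue},
$z(N'+j)\ge e^{-Cj^{1/3}}z(N')$, which gives the first claim. Starting from
$z(t)\ge C^{-t}$, it also gives $z(N')\ge C^{-t}$ for $t\le N'\le2N$. By
Lemma \ref{crude}, $z(N')\le C^t$ for all $N'$.

The second claim is a ratio limit argument in the spirit of Kesten \cite{Ke}.
Write $A_s=\alpha\cdot1+(A_s-\alpha\cdot1)$, where both terms have
non-negative entries, and label each piece by one of the two terms. Call a
piece redundant if it carries the first term and follows a piece of its own
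level, with no piece of an adjacent level in between.

Deleting all redundant pieces leaves a labelled triangulation with $t$ slices
and no redundant pieces. Conversely, any number of redundant pieces can be
inserted directly after each of its $M$ pieces. Thus, with $\beta=g_c\alpha$,
\[
z(N')=\sum_Mw_M\,\beta^{N'-M}\binom{N'-1}{M-1},
\]
where the $w_M\ge0$ do not depend on $N'$.

Fix $N\le N'\le2N$ and regard the terms of this sum as a probability
distribution for $M$. Then $z(N'+1)/z(N')$ is the mean of
$X=\beta N'/(N'-M+1)$. If $X\ge e^{\epsilon/2}$, the corresponding term grows
by a factor of at least $e^{\epsilon/4}$ at each of the next
\[
i=\big\lfloor\beta(e^{-\epsilon/4}-e^{-\epsilon/2})N\big\rfloor
\]
increments of $N'$. By the bounds on $z$, this event has probability at most
$C^te^{-\epsilon i/4}$. Since $t=o(N)$ and $X\le\beta N'$, the mean of $X$ is
at most $e^\epsilon$ for large $N$.
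\end{proof}

\begin{proof}[Proof of the theorem]
Take $L_*,\nu,\lambda$ from Lemma \ref{stalk}, and choose $\epsilon>0$ so
small that $e^{-\delta}:=\mu\lambda^{-1}e^{\epsilon\nu}<1$. For each $T\le t$
there is a volume $j\le\nu T$ such that the family ${\cal S}$ of stalks with
$T$ slices and volume $j$ has total weight
$w({\cal S})\ge c\lambda^T/T$. Note that $j\le N$ for large $N$.

{\em Cutting out a bubble.} Suppose that $\T$ has a bubble of height $T$ and
volume $V$ that begins at level $a$. Dropping the two shuffles at its ends
gives three triangulations: the part $\T_-$ below, the bubble $\B$, and the
part $\T_+$ above. An empty part has weight $1$. Since the adjacent slices
are thin, at most $N^C$ triangulations give the same triple. Moreover,
\begin{equation}
w(\T)\le Cw(\T_-)w(\B)w(\T_+).\label{cut}
\end{equation}
To see this, fix the spins outside the bubble. Deleting at most $2L_*$ edges,
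at a bounded cost, leaves each vertex of an end slice of $\B$ with a single
edge on that side. These edges act as external fields $\pm K$. By the
expansion in $\tanh J$ and $\tanh K$, the sum over the spins of the bubble is
largest when all the fields are positive, and it is then at most $Z_\B$.
Adding a pole to a thin slice changes a partition function by a bounded
factor. This proves (\ref{cut}).

Now put a stalk $U\in{\cal S}$ in the place of $\B$, using one fixed shuffle
at each junction. The result $\T'$ has $t$ slices and volume $N-V+j$. It
determines $\T_\pm$ and $U$ once $a$ and $T$ are given. Only a bounded number
of edges is involved at the junctions, so
\begin{equation}
w(\T')\ge c\,w(\T_-)w(U)w(\T_+).\label{fill}
\end{equation}

{\em The shape of a bubble.} Let $w(T,V,W)$ be the total weight of the
triangulations with only thick slices and with height $T$, volume $V$ and
width $W$. By (\ref{cut}), (\ref{fill}) and Lemma \ref{ratio}, the
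probability that a bubble with these parameters begins at level $a$ is at
most
\begin{equation}
N^C\,\frac{w(T,V,W)}{w({\cal S})}\,\frac{z(N-V+j)}{z(N)}
\le N^Cw(T,V,W)\,\lambda^{-T}e^{\epsilon\nu T+CV^{1/3}}.\label{prob}
\end{equation}
Lemmas \ref{glue} and \ref{lower} give the two estimates
\[
w(T,V,W)\le C\mu^T,\qquad w(T,V,W)\le TC^Te^{-cV/T^2-cW/T}.
\]
Insert each in (\ref{prob}), and sum over the at most $N^4$ values of
$(a,T,V,W)$. With probability $1-O(1/N)$, every bubble satisfies
\[
T\le C(V^{1/3}+\log N),\qquad
\frac V{T^2}+\frac WT\le C(T+V^{1/3}+\log N).
\]
If $V^{1/3}\ge T+\log N$, the second inequality gives $V\le CT^3$. In all
cases, therefore,
\begin{equation}
T\le C(V^{1/3}+\log N),\qquad V\le C(T+\log N)^3,\qquad
W\le C(T+\log N)^2.\label{shape}
\end{equation}

{\em Two bubbles merge.} Suppose that, besides $\B$, there is a second bubble
of height at least $T$ that begins at level $a'$. This second bubble is still
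present in $\T'$. Shift $\B$ so that it begins at level $a'$, and form the
product $\B\T'$. It has $t$ slices and volume $N+j$, and by Lemma \ref{glue}
\[
w(\B\T')\ge c\mu^{-T}w(\B)w(\T').
\]
Given $a,a',T,V$, the product determines $\B$ and $\T'$ by (\ref{unique}),
and hence also $\T_\pm$ and $U$. Together with (\ref{cut}) and (\ref{fill}),
this bounds the probability of such a pair of bubbles by
\[
N^C\,\frac{\mu^T}{w({\cal S})}\,\frac{z(N+j)}{z(N)}\le N^Ce^{-\delta T}.
\]
Summing over $a,a',T,V$, we find that with probability $1-O(1/N)$ at most one
bubble is taller than $C\log N$.

By (\ref{shape}), all slices outside the tallest bubble then have length at
most $C\log^2N$. The tallest bubble therefore has volume
$V\ge N-Ct\log^2N=(1-o(1))N$. Applying (\ref{shape}) to it gives
$T\asymp N^{1/3}$ and $W\le CN^{2/3}$. Finally, $W\ge V/T\ge cN^{2/3}$.
\end{proof}

\section{Conclusions}

The stalk-and-blob geometry of \cite{LAA,AAL} is a true large-volume phase of
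Lorentzian gravity with Ising matter. Its exponents are exactly $1/3$ and
$2/3$, without logarithmic corrections. Secondary blobs, which the
simulations could not resolve \cite{AAL}, have at most logarithmic height.

The proof shows where the exponent comes from. The cost $V/T^2$ of confining
a volume is present for every number of Ising models and at all ferromagnetic
couplings. Matter has only to make a thin universe sufficiently more
favourable, per time step, than a thick one. The theorem holds at any
couplings for which the conclusion of Lemma \ref{stalk} can be verified.

A further lesson is that $d_H=3$ does not require $c>1$. In region (a) a
single Ising model is enough, whether or not it is critical. We expect the
critical line of the coupled model to enter this region, as the flat-lattice
line does. If so, the barrier conjectured in \cite{AGJZ2} depends on the
lattice couplings and cannot be a property of the central charge alone.

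Several questions remain open. We have not located the critical line of the
coupled model, and we have not derived the Onsager exponents or the limiting
volume profile of the blob. The isotropic critical point with $n=8$, where
the simulations were performed, lies outside regions (a) and (b). The
estimates of Section 4 apply there, but a sharper comparison of thin and
thick slices than that of Section 5 is needed.

\end{document}
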